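\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Classifying and counting the concentrating $N$-vortex solutions of the Chern-Simons Higgs model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the local masses of all concentrating solutions of the self-dual Chern-Simons Higgs model on a closed surface, and compute the Leray-Schauder degree of each subcritical, non-resonant pattern of concentration. For an odd number $N$ of distinct vortices on a flat torus, this decides exactly which patterns occur. For every $N$ and almost every position of the vortices, there are at least $(2\sqrt2)^{N-o(N)}$ solutions when the coupling parameter is small.
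\end{abstract}

\section{Introduction}

This paper concerns the self-dual Chern-Simons Higgs model of Hong-Kim-Pac [HKP] and Jackiw-Weinberg [JW]. Its solutions on a flat torus describe periodic arrays of charged vortices, and they are not determined by the positions of the vortices. For small coupling, Caffarelli-Yang [CY] found one solution and Tarantello [T1] a second. Ding-Jost-Li-Wang [DJLW] studied the limit of vanishing coupling for two vortices, and left the general case open.

Many particular families of solutions have been found since then, mostly by gluing bubbles at points that are assumed to satisfy suitable conditions. Two basic questions have remained: which limits actually occur for a given set of $N$ vortices, and how many solutions are there?

For distinct vortices on a flat torus, we list the possible patterns of concentration and show that each one occurs, wherever the vortices lie. The only exceptions are borderline patterns, which require $N$ to be even and for which existence is known to depend on the geometry. For generic vortices we also determine the concentration points. The list contains solutions of a new kind, in which Chern-Simons bubbles and Liouville bubbles coexist. These results follow from a degree formula that also covers multiple vortices and other surfaces. The proof uses no gluing and no nondegeneracy of bubbles. It deforms the problem into the singular mean field equation, whose degree was computed by Chen-Lin [CL].

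\section{Description of the model and of its solutions}

Let $\Sigma$ be a closed, connected, oriented surface with a metric of area $1$ and Euler characteristic $\chi$. The self-dual equations for a unitary connection and a section $\phi$ of a Hermitian line bundle of degree $N\ge1$ are
$$D_1\phi+iD_2\phi=0,\qquad k^2F_{12}=2|\phi|^2(1-|\phi|^2).$$
We prescribe the zero set $P=\{p_1,\dots,p_s\}$ of $\phi$ and the multiplicities $\bN=(N_1,\dots,N_s)$, with $\sum N_j=N$. If $u=\log|\phi|^2$ and $\ep=k/2$, gauge classes of solutions correspond to solutions of
\begin{equation}\label{cs}
\Delta u=\ep^{-2}e^u(e^u-1)+4\pi\sum_jN_j\delta_{p_j}.
\end{equation}
These satisfy $u<0$. Writing $\bar u=\int_\Sigma u$, we call $\bar u/\log\ep$ the {\it depth} of $u$. The {\it curvature measure}
$$\nu(u)=\frac1\pi F_{12}\,dA=\frac1{2\pi\ep^2}\,e^u(1-e^u)\,dA$$
has total mass $2N$. Let $G$ be the Green function of $-\Delta$ with mean zero, and put
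$$R(x)=\lim_{y\to x}\Big(G(x,y)+\frac1{2\pi}\log{\rm dist}(x,y)\Big),\qquad g_\alpha=-4\pi\sum_j\alpha_jG(\cdot,p_j).$$
Let $X=\{w\in C(\Sigma):\bar w=0\}$. With $u=g_{\bN}+w+b\log\ep$, the solutions of (\ref{cs}) are the zeros of
\begin{equation}\label{Psi}
\Psi_\ep(w,b)=\big(w-2\pi G*\nu(u),\ \nu(u)(\Sigma)-2N\big).
\end{equation}
This map is a compact perturbation of the identity of $X\times\mathbb R$. Degrees of sets of solutions will refer to it.

We recall what is known as $\ep\to0$. There is a unique topological solution, for which $|\phi|\to1$ ([C1], [T2]), and for every $N$ there is a second solution with different asymptotics [DJLPW]. Choe-Kim [CK] proved the alternative between topological, mean field and concentrating behavior. They also found a solution with one peak when $N>2$; see [C2] for further existence results. A concentration point is of {\it mean field type} if $|\phi|\to0$ uniformly near it, and of {\it Chern-Simons type} otherwise. The first type is studied in [NT], [LY2] and [DEFM]. Lin-Yan ([LY1], [LY3]) constructed solutions of the second type by gluing, both at vortices and away from them. They also showed that the two types cannot coexist if no vortex is a concentration point. Li-Liu [LL] proved an energy identity at the vortices. Lee-Zhang [LZ] showed that bubbles which cluster at a vortex have equal, quantized masses, and constructed such clusters.

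Our first result expresses the local masses through a single number, the limiting depth $b$. Set
$$M(b,\alpha)=\max\{4+4\alpha,\ b+2\alpha\}.$$
A {\it pattern} is a pair $(m,S)$ with $m\ge0$ an integer and $S\subset\{1,\dots,s\}$. Let $\CC_m$ be the manifold of $m$-point subsets $x=\{x_1,\dots,x_m\}$ of $\Sigma\setminus P$. For a given pattern and $\omega=(b,\alpha)\in[2,\infty)\times(0,\infty)^s$, define
\begin{align*}
\nu_{\omega,x}&=M(b,0)\sum_i\delta_{x_i}+\sum_{j\in S}M(b,\alpha_j)\delta_{p_j},\\
W_\omega(x)&=M(b,0)\Big(\frac12\sum_iR(x_i)+\sum_{i<i'}G(x_i,x_{i'})\Big)+\sum_{i,j}q_jG(x_i,p_j),
\end{align*}
where $q_j=M(b,\alpha_j)-2\alpha_j$ for $j\in S$ and $q_j=-2\alpha_j$ for $j\notin S$.

\begin{theorem}\label{A}
Let $u_n$ solve (\ref{cs}) with $\ep_n\to0$. Along a subsequence, one of the following holds.

{\rm (i)} $|\phi_n|\to1$ almost everywhere.

{\rm (ii)} $u_n-2\log\ep_n-g_{\bN}$ converges in $C^1$ to a solution of $-\Delta w=e^{g_{\bN}+w}-4\pi N$.

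{\rm (iii)} The depths converge to some $b\in[2,\infty)$, and $\nu(u_n)$ converges to a finite sum $\nu$ of Dirac masses. An atom outside $P$ has mass $M(b,0)$. An atom at $p_j$ has mass $M(b,N_j)$, or else it has mass $4N_j+\mu'$, where
$$\mu'=\frac{4N_j}{d-1},\qquad d\in\{2,\dots,N_j\},\qquad \mu'\le b\le\mu'+2N_j.$$
An atom is of mean field type if and only if its mass is $4$ (outside $P$) or $4+4N_j$ (at $p_j$). If $\nu=\nu_{\omega,x}$ with $\omega=(b,\bN)$, then $x$ is a critical point of $W_\omega$.
\end{theorem}

The trichotomy is that of [CK], and the cluster masses $4N_j+\mu'$ are those of [LZ]. What we add is the relation of all the masses to $b$.

The total mass of $\nu_{(b,\bN),x}$ is
$$\Phi(b)=mM(b,0)+\sum_{j\in S}M(b,N_j).$$
This function is convex, nondecreasing, and constant on $[2,4]$. It can take the value $2N$ only if
\begin{equation}\label{adm}
0<m+\sum_{j\in S}(1+N_j)\le\frac N2 .
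\end{equation}
We call the pattern {\it subcritical} if both inequalities are strict. In that case $\Phi(b)=2N$ has exactly one root $b_0$, and $b_0>4$. We then write $\nu_x$ and $W$ for $\nu_{\omega,x}$ and $W_\omega$ with $\omega=(b_0,\bN)$. Consider the non-resonance conditions
\begin{align}
\frac{4N_j}{\max\{4,b_0-2N_j\}}&\notin\{1,\dots,N_j-1\}\quad\mbox{for }j\in S,\label{R1}\\
\frac{4N_j}{b_0}&\notin\{1,\dots,m-1\}\quad\mbox{for }j\notin S.\label{R2}
\end{align}
Both hold automatically when all $N_j=1$.

We say that a sequence of solutions with $\ep_n\to0$ {\it concentrates in} $U\subset\CC_m$ if its depths tend to $b_0$ and its curvature measures tend to $\nu_x$ for some $x\in U$. We write $\deg(Z,U)$ for the sum of the indices of a vector field $Z$ in $U$. For $m=0$, $U=\CC_0$ is a single point, which counts as a nondegenerate critical point of index $1$.

\begin{theorem}\label{B}
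Assume that $s>\chi$, which is automatic in positive genus. Let $(m,S)$ be subcritical and satisfy (\ref{R1}). Let $U\subset\CC_m$ be open and relatively compact, with $\nabla W\ne0$ on $\partial U$.

For small $\ep$ there is a compact, relatively open set $\mathcal S_\ep$ of solutions of (\ref{cs}) with the following properties. Every sequence that concentrates in $U$ eventually lies in $\mathcal S_{\ep_n}$. Every sequence $u_n\in\mathcal S_{\ep_n}$ with $\ep_n\to0$ has a subsequence that concentrates in $U$. The degree of $\mathcal S_\ep$ is
$$(-1)^{m+|S|}\deg(\nabla W,U).$$
If (\ref{R2}) also holds, the critical set of $W$ is compact. When $U$ contains it, the degree is
$$(-1)^{|S|}\binom{m+s-\chi-1}{m}\ne0 .$$
In particular, solutions with the pattern $(m,S)$ then exist for all small $\ep$.
\end{theorem}

For periodic vortices this has the following consequence.

\begin{theorem}\label{C}
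Let $\Sigma$ be a flat torus with $N$ distinct simple vortices.

{\rm (a)} Every limit in case {\rm (iii)} of Theorem \ref{A} has a pattern with $0<m+2|S|\le N/2$. Conversely, every pattern with $0<m+2|S|<N/2$ occurs. For small $\ep$, the number of solutions of (\ref{cs}) is at least
$$\sum_{0\le l<N/4}\binom Nl\big(\lceil N/2\rceil-2l\big).$$

{\rm (b)} For almost every $(p_1,\dots,p_N)$, the function $W$ of each subcritical pattern has finitely many critical points, and the limits with this pattern are exactly the measures $\nu_x$ with $\nabla W(x)=0$. For small $\ep$, the number of solutions is at least
$$\sum_{m,l\ge0,\ m+2l<N/2}\binom Nl\binom{N+m-1}m\ \ge\ (2\sqrt2)^{N-o(N)}.$$
\end{theorem}

\begin{corollary}\label{D}
Let $\Sigma$ have positive genus and let $N\ge3$. For arbitrary vortex points and multiplicities and small $\ep$, there are at least $\varphi(N)/2$ concentrating solutions, where $\varphi$ is Euler's function. If $s=1$, there are at least $\lceil N/2\rceil-1$.
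\end{corollary}

For $N=7$, the two bounds of Theorem \ref{C} are $18$ and $176$. In this case the pattern $m=|S|=1$ has the limit $6\delta_x+8\delta_{p_j}$. The point $x$ is of Chern-Simons type and $p_j$ is of mean field type. So the non-coexistence theorem of [LY3] fails, for every position of seven distinct vortices, once concentration at a vortex is allowed. The patterns with $S=\emptyset$ or $m=0$ are of the kind studied in [LY1] and [LY3]. For them, the new points are the degree formula and existence without any assumption on $W$.

For odd $N$, every pattern allowed by (\ref{adm}) is subcritical, so Theorem \ref{C} lists all concentration patterns and, generically, all limit measures. We do not decide the case of equality in (\ref{adm}). It includes the two-vortex case, and existence there depends on finer geometric quantities ([LY2], [DEFM]). Nor do we decide which clusters occur at multiple vortices, or whether a limit measure determines the solution.

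The idea of the proof is to prescribe the depth and leave the total curvature free. The depth can then be lowered to $2$, where the equation becomes a Liouville equation, and different patterns stay apart on the way. Degree theory with a similar resonance condition was used for the planar problem in [CKL]. Critical points of functions like $W$ were found by min-max methods in [DE].

\section{Proof of the first theorem}

We carry out the blow-up analysis for a larger class of equations, as this will be needed in Section 4. It uses the standard tools of [BM], [BT], [CK] and [LL]. Consider
\begin{equation}\label{gen}
-\Delta v=f-4\pi\sum_j\alpha_j\delta_{p_j}-c,\qquad f=e^v(1-\ep^2e^v),
\end{equation}
where $0\le\ep\le1$, $\alpha_j>0$, $c\in C(\Sigma)$ and $v-g_\alpha\in C^2(\Sigma)$. Equation (\ref{cs}) is the case $v=u-2\log\ep$, $\alpha=\bN$, $c=0$. We study sequences of solutions with
\begin{equation}\label{H}
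\ep_n\to0,\qquad\alpha^n\to\alpha\in(0,\infty)^s,\qquad\|c_n\|_\infty\le C,\qquad\ep_n^2e^{\bar v_n}\to0,
\end{equation}
and pass to subsequences freely.

\begin{lemma}[{[BM, Corollary 4]}]\label{bm}
Suppose that $-\Delta w_n=K_ne^{w_n}$ in a disc, that $\|K_n\|_\infty$ and $\|w_n^+\|_1$ are bounded, and that $\int|K_n|e^{w_n}\le\beta<4\pi$. Then $w_n$ is locally bounded above.
\end{lemma}

\begin{lemma}\label{area}
If $\alpha$ and $c$ are bounded, solutions of (\ref{gen}) satisfy $\ep^2e^v\le1+C\ep^2$ and $f\ge-C$. Under (\ref{H}), also $\int_\Sigma e^{v_n}\le C$.
\end{lemma}

Proof: For $\ep=0$ it suffices to integrate (\ref{gen}), so let $\ep>0$. At a maximum point of $v$ we have $f\ge c$. This gives the first bound, and the second follows from it. Integrating (\ref{gen}) now gives $\int|f|\le C$, so $v-\bar v$ is bounded in $L^1$.

Put $u=v+2\log\ep$ and $\zeta=\min\{1,(u+2)^+\}$. On $\{u<-1\}$ we have $e^v\le2f$. In particular $\{-2<u<-1\}$ has area at most $C\ep^2$. Since $\int|\nabla\zeta|^2=\int\zeta(f-c)\le C$, we get $\int|\nabla\zeta|\le C\ep$. By (\ref{H}), $\bar u_n\to-\infty$, so $\zeta$ vanishes on at least half of $\Sigma$ for large $n$. The Sobolev inequality shows that $\{u\ge-1\}$ has area at most $\int\zeta^2\le C\ep^2$. On this set $e^v\le C\ep^{-2}$. \eop

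Assume (\ref{H}). We use the measures
$$\nu_n=\frac{f_n}{2\pi}\,dA,\qquad\kappa_n=\frac{\ep_n^2e^{2v_n}}\pi\,dA,\qquad\sigma_n=e^{v_n}dA=2\pi\nu_n+\pi\kappa_n.$$
At each point of $\Sigma$ fix an isothermal chart with metric $h|dx|^2$, where $h(0)=1$ and $\nabla h(0)=0$. A {\it rescaled frame} is a sequence
$$V_n(z)=v_n(y_n+r_nz)+2\log r_n,\qquad y_n\to y,\quad r_n\to0,$$
taken in the chart at $y$. With $\ep_n'=\ep_n/r_n$ and $h_n(z)=h(y_n+r_nz)$, it satisfies
\begin{equation}\label{resc}
-\Delta V_n=h_n\big(e^{V_n}(1-\ep_n'^2e^{V_n})-r_n^2c_n\big)-4\pi\alpha_j^n\delta_{P_n}.
\end{equation}
The last term is present only if $y=p_j$, and then $P_n=(p_j-y_n)/r_n$. We may assume that $P_n$ converges or tends to infinity. A finite limit is called the vortex of the frame, and has {\it weight} $\alpha_j$. All other points have weight $0$. We also regard $\Sigma$ itself as a frame, with $V_n=v_n$, $\ep'_n=\ep_n$ and vortices $p_j$. In the rest of this section, a scalar $\alpha$ denotes the weight of the point under discussion.

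In each frame, the three measures converge weakly to finite measures $\nu,\kappa,\sigma$. By an atom we mean an atom of $\sigma$. The {\it level} $\ell_n$ is the mean of $V_n$ over the unit disc, or over $\Sigma$. It is bounded above by Jensen's inequality. Green's formula gives, locally uniformly in a rescaled frame,
\begin{equation}\label{grad}
\nabla V_n(z)=2\alpha^n_j\frac{z-P_n}{|z-P_n|^2}-\int\frac{z-z'}{|z-z'|^2}\,d\nu_n(z')+O(r_n),
\end{equation}
where the integral is over the rescaled chart. The same formula holds in the charts of $\Sigma$, with a bounded error. So $V_n-\ell_n$ is bounded in $W^{1,1}_{\rm loc}$.

\begin{lemma}\label{frame}
A frame has finitely many atoms, each of $\sigma$-mass at least $4\pi$. Away from the atoms, $e^{V_n}$ is locally bounded. Away from the atoms and vortices, $V_n-\ell_n$ is locally bounded.

If $\sigma\ne0$, then $\ep_n'$ is bounded, and if there is an atom, then $\ep_n'\to0$. If $\sigma\ne0$ and there is no atom, then $\ell_n$ is bounded, and $\kappa=0$ if and only if $\ep_n'\to0$.
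\end{lemma}

Proof: Near a point of $\sigma$-mass less than $4\pi$, subtract from $V_n$ its logarithmic singularity, if any, and a bounded potential of the term containing $c_n$. By Lemma \ref{area}, Lemma \ref{bm} applies to the difference. So $e^{V_n}$ is bounded near that point. Together with (\ref{grad}), this proves the first three assertions. The next two follow from $\ep_n'^2e^{V_n}\le C$.

If $\ell_n\to-\infty$, then $\sigma$ has finite support. So if $\sigma\ne0$ has no atoms, $\ell_n$ is bounded. Then $e^{V_n}$ is locally bounded everywhere, and bounded away from zero on some disc. This gives the last assertion. \eop

We call a rescaled frame {\it pure} if $\sigma$ is a positive multiple of $\delta_0$ and its vortex, if there is one, is at $0$. In a pure frame, $V_n\to-\infty$ locally uniformly away from $0$.

\begin{lemma}\label{poh}
Let $\mu$ and $e$ be the $\nu$-mass and the $\kappa$-mass of an atom of weight $\alpha$. Then
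\begin{equation}\label{P}
e=\mu(\mu-4\alpha-4),\qquad\mu\ge4+4\alpha.
\end{equation}
The same holds for the total masses of a rescaled frame with $\sigma\ne0$, where $\alpha$ is the weight of its vortex, or $0$ if it has none.
\end{lemma}

Proof: In the first case, shrink the scale around the atom by a factor that tends to $0$ sufficiently slowly. In the second case, enlarge it by a factor that tends to $\infty$ sufficiently slowly. Either way we get a pure frame with the same $\mu,e,\alpha$. If it has a vortex, we may take $P_n=0$. By (\ref{grad}), $\nabla V_n\to-(\mu-2\alpha)z$ uniformly on the unit circle.

Put $F_n=e^{V_n}-\frac12\ep_n'^2e^{2V_n}$. Multiplying (\ref{resc}) by $z\cdot\nabla V_n$ and integrating over the unit disc $B_1$ gives
$$\int_{\partial B_1}\Big((\partial_rV_n)^2-\frac12|\nabla V_n|^2+h_nF_n\Big)-4\pi\alpha^2=2\int_{B_1}h_nF_n+o(1).$$
In the limit, $\pi(\mu-2\alpha)^2-4\pi\alpha^2=4\pi\mu+\pi e$. This is the identity in (\ref{P}). The inequality follows, because $\mu$ and $e$ are nonnegative and not both zero. \eop

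\begin{lemma}\label{atoms}
If a frame has an atom, then $\ell_n\to-\infty$ and $\sigma$ is purely atomic. For a rescaled frame with an atom, there are two possibilities.

{\rm (i)} There is exactly one atom, and it lies at the vortex if the frame has one.

{\rm (ii)} The frame has a vortex of weight $\alpha$ which is not an atom, and there are $d\ge2$ atoms, whose $\nu$-masses satisfy $(\sum\mu_i)^2-\sum\mu_i^2=4\alpha\sum\mu_i$.
\end{lemma}

Proof: Suppose that $a$ is an atom and $\ell_n$ is bounded. Then $V_n\to V$ in $L^1_{\rm loc}$, and $e^V$ is integrable. Near $a$ we have $-\Delta V\ge2\pi(\mu-2\alpha)\delta_a-C$. By (\ref{P}), $V\ge-4\log|z-a|-C$ there, which is a contradiction.

In a rescaled frame, let $\mu_0\ge0$ be the $\nu$-mass at the vortex, with $\mu_0=\alpha=0$ if there is no vortex. Let $\mu_1,\dots,\mu_d$ be the masses of the other atoms and $Q$ their sum. The $\kappa$-masses add up, so the two cases of Lemma \ref{poh} give
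$$2\mu_0Q+Q^2-\sum_{i\ge1}\mu_i^2=4\alpha Q.$$
If $d=0$ we are in case (i). If $d\ge1$, then $\mu_0\le2\alpha$, so $\mu_0=0$ by (\ref{P}). It follows that $d=1$ if $\alpha=0$, and $d\ge2$ if $\alpha>0$. \eop

Let $a$ be an atom of a frame. A {\it subframe at} $a$ is a frame
$$V_n^*(z)=V_n(a_n+\delta_nz)+2\log\delta_n,\qquad a_n\to a,\quad\delta_n\to0,$$
where $a_n$ is the singular point of $V_n$ if $a$ is a vortex. We mark its data with a star.

\begin{lemma}\label{neck}
Let $a$ have weight $\alpha$ and masses $\mu,e$. A subframe at $a$ with $\sigma^*\ne0$ has total masses $\mu,e$, and
\begin{equation}\label{lev}
\ell_n=\ell_n^*+(\mu-2\alpha-2+o(1))\log\delta_n.
\end{equation}
\end{lemma}

Proof: Choose $\varrho>0$ so that $B_{2\varrho}(a)$ contains no other atom or vortex. Choose $\delta_n'$ with $\delta_n'/\delta_n\to\infty$ so slowly that $\log\delta_n'/\log\delta_n\to1$ and the masses of $B_{\delta_n'}(a_n)$ converge to the total masses $\mu^*,e^*$ of the subframe. Let $E_n=\{\delta'_n\le|z-a_n|\le\varrho\}$.

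If $\delta_n'\le t_n\to0$, the subframe with center $a_n$ and scale $t_n$ has an atom at $0$. By Lemma \ref{atoms} it is pure. Moreover $V_n\to-\infty$ on compact subsets of $B_{2\varrho}(a)\setminus\{a\}$. These two facts show that
$$\sup_{E_n}|z-a_n|^2e^{V_n}\to0.$$
Since $\sigma^*\ne0$, we have $\ep_n'\le C\delta_n$. Hence $\ep_n'^2e^{V_n}\to0$ uniformly on $E_n$, and $\kappa_n(E_n)\to0$. So $e=e^*$, and (\ref{P}) gives $\mu=\mu^*$. Consequently $\sigma_n(E_n)\to0$.

Let $\psi_n(t)$ be the mean of $V_n$ over $\partial B_t(a_n)$. The divergence theorem gives
$$t\psi_n'(t)=2\alpha-\nu_n(B_t(a_n))+O(t^2)+o(1).$$
This is bounded on $(0,\varrho]$, and equals $2\alpha-\mu+O(t^2)+o(1)$ uniformly on $[\delta_n',\varrho]$. Also $\psi_n(\varrho)=\ell_n+O(1)$ and $\psi_n(\delta_n)+2\log\delta_n=\ell_n^*+O(1)$. Integration gives (\ref{lev}). \eop

If $\ell_n\to-\infty$ and $\ep'_n\to0$, we define the {\it depth} of the frame to be $\lim(2+\ell_n/\log\ep_n')\in[2,\infty]$. It is $2$ if $\ep_n=0$.

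\begin{proposition}[Concentration lemma]\label{conc}
Assume (\ref{H}) and $\bar v_n\to-\infty$, and let $b$ be the depth of the frame $\Sigma$. Then $\nu$ is a finite sum of Dirac masses, and $b<\infty$ if $\nu\ne0$. An atom of weight $\alpha$ has mass $M(b,\alpha)$, or else it has mass $4\alpha+\mu'$, where for some integer $d\ge2$
\begin{equation}\label{cluster}
\mu'=\frac{4\alpha}{d-1}>4,\qquad\mu'\le b\le\mu'+2\alpha.
\end{equation}
\end{proposition}

Proof: By Lemma \ref{frame}, $\sigma$ has finite support. We determine the masses in three steps. Each of the resulting formulas implies $b<\infty$.

{\it Step 1.} Let $a$ be an atom of any frame, and let $b'$ be the depth of that frame. Suppose that there is a subframe at $a$ with $\sigma^*\ne0$ and without atoms. We claim that $\mu=M(b',\alpha)$.

Indeed, $\ell_n^*$ is bounded, so $\ell_n/\log\delta_n\to\mu-2\alpha-2$ by (\ref{lev}). If $e>0$, then $\mu>4+4\alpha$, and $\ep_n'/\delta_n$ has a finite positive limit by Lemma \ref{frame}. So $b'=\mu-2\alpha$. If $e=0$, then $\mu=4+4\alpha$ and $\ep_n'/\delta_n\to0$. So $b'\le\mu-2\alpha$. The claim holds in both cases.

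{\it Step 2.} Let $a$ be an atom of weight $0$ in any frame, and let $D$ be a small closed disc around it. Choose $\delta_n$ and $a_n\in D$ with
$$\sigma_n(B_{\delta_n}(a_n))=\max_{z\in D}\sigma_n(B_{\delta_n}(z))=1.$$
Then $\delta_n\to0$ and $a_n\to a$. The subframe has $\sigma^*\ne0$, and it has no atoms because $1<4\pi$. By Step 1, $\mu=M(b',0)$.

{\it Step 3.} Let the vortex $p$, of weight $\alpha$, be an atom of the frame $\Sigma$. Choose $\delta_n$ with $\sigma_n(B_{\delta_n}(p))=1$. If the subframe has no atoms, Step 1 applies. Otherwise its origin is not an atom, so we are in case (ii) of Lemma \ref{atoms}. Let $b^*$ be the depth of the subframe. By Step 2, its $d$ atoms have the same mass $\mu'=M(b^*,0)$. Hence $(d-1)\mu'=4\alpha$, and Lemma \ref{neck} gives $\mu=d\mu'=4\alpha+\mu'$.

If $\ep_n>0$, compare (\ref{lev}) with $\log\ep_n=\log(\ep_n/\delta_n)+\log\delta_n$. This shows that $b$ is a convex combination of $b^*$ and $\mu'+2\alpha$. If $\ep_n=0$, then $b=b^*=2$. When $\mu'>4$ we have $b^*=\mu'$, and (\ref{cluster}) follows. When $\mu'=4$ we get $b\le4+2\alpha$, so $\mu=4+4\alpha=M(b,\alpha)$. \eop

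\begin{lemma}\label{bal}
In Proposition \ref{conc}, suppose that $v_n-\bar v_n=g_{\alpha^n}+2\pi(G*\nu_n+H_n)$ with $H_n\to H$ in $C^1$. Let $\alpha(y)$ denote the weight of $y$. Then every atom $x\notin P$ satisfies
\begin{equation}\label{force}
\frac12\nu(\{x\})\nabla R(x)+\sum_{y\ne x}\big(\nu(\{y\})-2\alpha(y)\big)\nabla_xG(x,y)+\nabla H(x)=0.
\end{equation}
\end{lemma}

Proof: In the chart at $x$, $v_n-\bar v_n\to V=-\mu\log|z|+2\pi\psi$ in $C^1_{\rm loc}$ of a punctured disc, where $\psi$ is $C^1$. Since $G$ is symmetric and $\nabla h(0)=0$, the left side of (\ref{force}) is $\nabla\psi(0)$.

Multiply (\ref{gen}) by $\nabla v_n$ and integrate over a small disc $B_t$. With $F_n=e^{v_n}-\frac12\ep_n^2e^{2v_n}$, we have $F_n\to0$ on $\partial B_t$. Also $\int_{B_t}F_n\nabla h\to0$, because $F_n$ concentrates at $0$. The term containing $c_n$ is $O(t)$ by (\ref{grad}). Hence
$$\int_{\partial B_t}\Big(\partial_rV\,\nabla V-\frac12|\nabla V|^2\frac z{|z|}\Big)=O(t).$$
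As $t\to0$, the left side tends to $-4\pi^2\mu\nabla\psi(0)$. \eop

We now prove Theorem \ref{A}. If $\bar u_n$ is bounded, then $u_n$ is bounded in $W^{1,1}$ and converges almost everywhere to a finite limit. As $\int e^{u_n}(1-e^{u_n})\to0$, this limit is $0$. This is (i).

Otherwise $v_n=u_n-2\log\ep_n$ satisfies (\ref{H}). If $\bar v_n$ is bounded, there is no atom by Lemma \ref{atoms}. Then $e^{v_n}$ is bounded, and elliptic estimates give (ii). If $\bar v_n\to-\infty$, Proposition \ref{conc} and Lemma \ref{bal}, with $H=0$, give (iii) except for the statement on types.

By (\ref{P}), it remains to show that an atom $a$ is of mean field type exactly when $e=0$. If $\ep_n^2e^{v_n}\to0$ uniformly near $a$, then clearly $e=0$. If not, there are points $y_n\to a$ with $u_n(y_n)\ge-C$. The frame with center $y_n$ and scale $\ep_n$ has $\ep_n'=1$, hence no atoms. Since $V_n(0)\ge-C$, (\ref{grad}) shows that its level is bounded below. So $\kappa\ne0$ in this frame, and $e>0$. \eop

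\section{Proof of the existence theorems}

We shall use the following theorem. The compactness is due to Bartolucci-Tarantello and the formula to Chen-Lin.

\begin{lemma}[{[BT], [CL]}]\label{CL}
Let $\alpha_j>0$ and $K=e^{g_\alpha}$. Suppose that $\rho>0$ is not of the form $8\pi(m+\sum_{j\in S}(1+\alpha_j))$. Then the solutions $w\in X$ of
\begin{equation}\label{mf}
w=\rho\,G*\frac{Ke^w}{\int Ke^w}
\end{equation}
form a compact set. Its Leray-Schauder degree $d_\rho$ is the sum of the coefficients of the powers $t^a$, $8\pi a<\rho$, in the expansion of
$$(1-t)^{\chi-s}\prod_j(1-t^{1+\alpha_j}).$$
\end{lemma}

By the commutativity of the fixed point index, it makes no difference whether this degree is taken in $X$ or in a Sobolev space.

From now on we assume $s>\chi$ and fix a pattern $(m,S)\neq(0,\emptyset)$. We begin with an observation on collisions. Suppose that $d$ distinct points $z_i\in\mathbb C$ tend to $0$, that $\mu$ and $q\in\mathbb C$ converge, and that
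$$\mu\sum_{i'\ne i}\frac1{z_i-z_{i'}}+\frac q{z_i}=O(1)\qquad(i=1,\dots,d),$$
where the last term on the left is omitted if $q\equiv0$. Multiplying by $z_i$ and summing, we find in the limit
\begin{equation}\label{coll}
(d-1)\mu+2q=0.
\end{equation}
In a complex chart, $-4\pi\partial_zG(z,z')=(z-z')^{-1}+O(1)$. So (\ref{coll}) applies to any group of points that satisfy (\ref{force}), with $\nabla H$ bounded, and approach one point of $\Sigma$ while the other atoms stay away.

\begin{lemma}\label{euler}
Suppose that $4\alpha_j/M(b,0)\notin\{1,\dots,m-1\}$ for $j\notin S$. Then the critical set of $W_\omega$ is compact. If a relatively compact open set $U$ contains it, then
$$\deg(\nabla W_\omega,U)=\binom{\chi-s}m=(-1)^m\binom{m+s-\chi-1}m.$$
\end{lemma}

Proof: In $\nabla W_\omega$, rotate each term $q_j\nabla_xG(x_i,p_j)$ with $j\notin S$ through an angle $\theta\in[0,\pi]$. Suppose that zeros of these vector fields leave every compact subset of $\CC_m$. Then (\ref{coll}) holds with $\mu=M(b,0)$ and $1\le d\le m$, in one of three situations:
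$$q=0\mbox{ and }d\ge2;\qquad q=q_j>0,\ j\in S;\qquad q=-2\alpha_je^{\pm i\theta},\ j\notin S.$$
The first two are impossible. The third forces $\theta=0$ and $d-1=4\alpha_j/M(b,0)$, which is excluded.

So the degree can be computed at $\theta=\pi$. There the field is the gradient of a function in which every Green function has a positive coefficient. This function is proper and bounded below, and has a compact critical set. Its large sublevel sets are deformation retracts of $\CC_m$, so the degree is the Euler characteristic of $\CC_m$. By forgetting one point at a time, one sees that the ordered configuration space has Euler characteristic $\prod_{i=0}^{m-1}(\chi-s-i)$. Dividing by $m!$ gives the formula. \eop

Next we set up the problem with prescribed depth. We call $\omega=(b,\alpha)$ {\it good} if $0<\alpha_j\le N_j$ for all $j$, with all $\alpha_j<N_j$ when $b\le4$, and if
$$t_j:=\frac{4\alpha_j}{\max\{4,b-2\alpha_j\}}=\frac{4\alpha_j}{M(b,\alpha_j)-4\alpha_j}\notin\{1,\dots,N_j-1\}\quad\mbox{for }j\in S.$$
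For $A>0$ and $w\in X$, put
$$\ep=e^{-A/(b-2)},\qquad v=g_\alpha+w-A,\qquad\nu[w]=\frac1{2\pi}e^v(1-\ep^2e^v)\,dA,$$
with $\ep=0$ if $b=2$. We give the finite signed measures on $\Sigma$ the norm dual to the bounded Lipschitz norm. Let $H$ be a bounded continuous map from this space to the $C^2$ functions of mean zero, and set
$$T(w)=2\pi\big(G*\nu[w]+H(\nu[w])\big).$$
This map is completely continuous, jointly in $(A,\omega,w)$. Its fixed points solve (\ref{gen}), and $c$ is bounded as long as $\nu[w](\Sigma)$ is bounded. Moreover $2+\bar v/\log\ep=b$.

The term $H$ allows us to change the balancing condition at will. Let $U\subset\CC_m$ be open and relatively compact, and let $Z$ be a continuous vector field on $\overline U$ without zeros on $\partial U$. We say that $H$ {\it realizes} $Z$ at $\omega$ if
$$Z_i(x)=\nabla_{x_i}W_\omega(x)+\nabla\big(H(\nu_{\omega,x})\big)(x_i)\qquad(x\in\overline U,\ 1\le i\le m).$$
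Such maps exist. On the compact set $\mathcal M_\omega=\{\nu_{\omega,x}:x\in\overline U\}$, take a sum of cut-off linear functions in normal coordinates at the $x_i$, and subtract the mean. Then apply Dugundji's extension theorem. The same construction works for a continuous family $(\omega_\tau,Z_\tau)$, $\tau\in[0,1]$, and gives a bounded, jointly continuous family $H_\tau$. Put
$$O=\{w\in X:{\rm dist}(\nu[w],\mathcal M_\omega)<\eta\}.$$

\begin{lemma}\label{iso}
Let $(\omega_\tau,Z_\tau,H_\tau)$ be such a family, with every $\omega_\tau$ good, and let $\eta>0$ be sufficiently small. Suppose that $A_n\to\infty$, $\tau_n\to\tau$, and that $w_n\in\overline O$ are fixed points for these parameters. Then a subsequence of $\nu[w_n]$ converges to $\nu_{\omega_\tau,x}$, with $x\in U$ and $Z_\tau(x)=0$.

For large $A$, the fixed point index of $T$ in $O$ is defined, and does not depend on $A$, $\tau$ or $\eta$.
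\end{lemma}

Proof: Such a sequence satisfies (\ref{H}). So its limit measures obey Proposition \ref{conc} and Lemma \ref{bal}. If the first assertion fails for arbitrarily small $\eta$, there are limit measures $\nu^{(l)}$, none of the asserted form, with parameters $\tau_l\to\tau$ and with
$$\nu^{(l)}\to\nu_{\omega,x},\qquad x\in\overline U,\quad\omega=\omega_\tau=(b,\alpha).$$
All atoms of $\nu^{(l)}$ have mass at least $4$, so they approach the support of $\nu_{\omega,x}$. Comparing masses, exactly one of them approaches each $x_i$.

Let $j\in S$. Suppose that $d\ge1$ atoms outside $P$ approach $p_j$. By (\ref{force}) and (\ref{coll}),
$$(d-1)M(b,0)+2(\mu_0-2\alpha_j)=0,\qquad\mu_0=\lim\nu^{(l)}(\{p_j\}).$$
Since $\mu_0$ is either $0$ or at least $4+4\alpha_j$, it is $0$. Hence $0<d-1=4\alpha_j/M(b,0)<N_j$, where the last inequality holds because $\omega$ is good. Comparing masses at $p_j$ gives
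\begin{equation}\label{res}
M(b,\alpha_j)=4\alpha_j+\frac{4\alpha_j}{d-1},\qquad 1\le d-1\le N_j-1.
\end{equation}
This says that $t_j=d-1$, which is excluded. So no such atoms exist. If the atom of $\nu^{(l)}$ at $p_j$ is of the kind (\ref{cluster}) for infinitely many $l$, then $d-1<N_j$, and (\ref{res}) follows again.

Therefore $\nu^{(l)}=\nu_{\omega_{\tau_l},x^{(l)}}$ for large $l$, with $x^{(l)}\to x$. Passing to the limit in (\ref{force}) gives $Z_\tau(x)=0$, so $x\in U$. Then $x^{(l)}\in U$ for large $l$, and (\ref{force}) says that $Z_{\tau_l}(x^{(l)})=0$. This contradiction proves the first assertion.

It follows that there are no fixed points on $\partial O$ for large $A$, uniformly in $\tau$. When $A$ and the total mass stay bounded, $e^v$ stays bounded at fixed points. If $\ep$ stays away from $0$, this is Lemma \ref{area}. If $\ep\to0$, then (\ref{H}) holds and the level $-A$ is bounded, so Lemmas \ref{atoms} and \ref{frame} apply. Thus the fixed points in $O$ form a compact set over each compact range of large $A$. Homotopy invariance and excision finish the proof. \eop

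The maps realizing $Z$ form a convex set, so the index does not depend on $H$ either. We denote it by $i_\omega(Z,U)$.

\begin{proposition}\label{index}
If $b>4$ and $\omega=(b,\bN)$ is good, then
$$i_\omega(Z,U)=(-1)^{m+|S|}\deg(Z,U).$$
\end{proposition}

Proof: {\it Step 1.} For every good $\omega$, we show that $i_\omega(Z,U)=I_\omega\deg(Z,U)$, with an integer $I_\omega$ independent of $Z$ and $U$. This is the classical argument for the uniqueness of the degree, cf.\ [AW]. For $m=0$ there is nothing to prove.

By Lemma \ref{iso}, $i_\omega$ is invariant under homotopies of $Z$, vanishes if $Z$ has no zeros, and is additive over disjoint neighborhoods of the zeros. So we may assume that $Z$ is smooth with nondegenerate zeros. The contribution of a zero $x$ depends only on $(x,DZ(x))$, and is locally constant in this pair. As $\CC_m$ is connected, it depends only on the sign of $\det DZ(x)$. A pair of zeros of opposite signs can be created by a homotopy from a field without zeros, so the two possible contributions add up to $0$. This proves the claim. By Lemma \ref{iso}, $I_\omega$ is constant along paths of good parameters.

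{\it Step 2.} We join $(b,\bN)$ to a parameter of depth $2$. First decrease all $\alpha_j$ slightly. This keeps $\omega$ good. Since $t_j$ is strictly increasing in $\alpha_j$, we can arrange that $1$, the $t_j$ with $j\in S$, and the $\alpha_j$ with $j\notin S$ are linearly independent over $\mathbb Q$. Now lower $b$ to $2$ while keeping these numbers fixed. For $j\in S$ this means
$$\alpha_j=\max\Big\{t_j,\ \frac{t_jb}{4+2t_j}\Big\}.$$
No $\alpha_j$ increases on the way, so all these parameters are good. We arrive at $\omega=(2,\alpha)$, with $1,\alpha_1,\dots,\alpha_s$ linearly independent over $\mathbb Q$.

{\it Step 3.} At this parameter Lemma \ref{euler} applies. Take $Z=\nabla W_\omega$, $H=0$, and $U$ containing the critical set. Since $\ep=0$,
$$T(w)=\rho_A(w)\,G*\frac{Ke^w}{\int Ke^w},\qquad\rho_A(w)=e^{-A}\int Ke^w=2\pi\,\nu[w](\Sigma).$$
Case (\ref{cluster}) cannot occur when $b=2$. So by Proposition \ref{conc}, bounded values of $\rho_A$ at fixed points accumulate, as $A\to\infty$, only at the numbers $8\pi(m'+\sum_{j\in S'}(1+\alpha_j))$. By linear independence, such a number determines $(m',S')$. Let $\rho_0$ be the number belonging to $(m,S)$, and choose $0<\rho_-<\rho_0<\rho_+$ so that $[\rho_-,\rho_+]$ contains no other one. By Proposition \ref{conc} and Lemmas \ref{bal} and \ref{iso}, for large $A$ the fixed points in $O$ are exactly those with $\rho_-<\rho_A<\rho_+$, and no fixed point has $\rho_A=\rho_\pm$.

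Let $\rho=\rho_\pm$. We claim that, for large $A$, the index of $T$ in $\{\rho_A<\rho\}$ is $d_\rho$. Consider the maps
$$T_B(w)=\min\{\rho_B(w),\rho\}\,G*\frac{Ke^w}{\int Ke^w},\qquad-\log\rho\le B\le A.$$
A fixed point either solves (\ref{mf}), or solves (\ref{gen}) with $\ep=0$, bounded mass and bounded level. By Lemmas \ref{CL}, \ref{atoms} and \ref{frame}, the fixed points are bounded uniformly in $B$. Jensen's inequality gives $\int Ke^w\ge1$, so $T_{-\log\rho}$ is the map in (\ref{mf}). For large $A$, all solutions of (\ref{mf}) satisfy $\rho_A<\rho$. Hence all fixed points of $T_A$ lie in $\{\rho_A<\rho\}$, where $T_A=T$. This proves the claim.

By Lemmas \ref{euler} and \ref{CL},
$$I_\omega\binom{\chi-s}m=d_{\rho_+}-d_{\rho_-}=(-1)^{m+|S|}\binom{\chi-s}m.$$
The binomial coefficient is nonzero because $s>\chi$. So $I_\omega=(-1)^{m+|S|}$. \eop

{\it Proof of Theorem \ref{B}.} By (\ref{R1}), $(b_0,\bN)$ is good. Choose $0<\vartheta<b_0-4$ so small that, for $|b-b_0|\le\vartheta$, the parameter $\omega=(b,\bN)$ is good and $\nabla W_\omega\ne0$ on $\partial U$. Apply Lemma \ref{iso} to this family, with $Z=\nabla W_\omega$ and $H=0$.

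Given a small $\ep$, take $A=(b-2)\log(1/\ep)$. Then (\ref{Psi}) becomes
$$\Psi_\ep(w,b)=\big(w-T(w),\ \nu[w](\Sigma)-2N\big).$$
Let $\mathcal S_\ep$ be its zero set in $\Omega=\{(w,b):|b-b_0|<\vartheta,\ w\in O\}$, where $O$ depends on $b$. For small $\ep$, the first component does not vanish when $w\in\partial O$, and its zeros in $\overline\Omega$ form a compact set. At these zeros, Lemma \ref{iso} gives
$$\nu[w](\Sigma)=\Phi(b)+o(1)\qquad(\ep\to0),$$
uniformly in $b$. The function $\Phi(b)-2N$ has the sign of $b-b_0$. So we may deform the second component linearly into $b-b_0$ without creating zeros on $\partial\Omega$. The degree of $\mathcal S_\ep$ is therefore $i_{(b_0,\bN)}(\nabla W,U)$, which is given by Proposition \ref{index}.

The same estimate shows that the depths of solutions in $\mathcal S_\ep$ tend to $b_0$, and Lemma \ref{iso} describes their curvature measures. A sequence that concentrates in $U$ eventually lies in $\Omega$ by the definition of $\Omega$. The assertions under (\ref{R2}) follow from Lemma \ref{euler}. \eop

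{\it Proof of Theorem \ref{C}.} Here $\chi=0$, $s=N$ and $N_j=1$. The clusters in Theorem \ref{A} require $N_j\ge2$. So every limit in case (iii) has a pattern, and this pattern satisfies (\ref{adm}). Conditions (\ref{R1}) and (\ref{R2}) hold, so every subcritical pattern occurs by Theorem \ref{B}. Different patterns have different limits, and hence give different solutions for small $\ep$. For each $S$ with $|S|=l<N/4$, there are $\lceil N/2\rceil-2l$ integers $m\ge0$ with $m+2l<N/2$. In place of the pair $(0,\emptyset)$ we count the topological solution of [CY] and [T1]. This proves (a).

For (b), fix a subcritical pattern with $m\ge1$. The numbers $b_0$ and $q_j\ne0$ do not depend on $p=(p_1,\dots,p_N)$. We claim that the derivative of $\nabla_xW$ with respect to $p$ is surjective. Let $\xi=(\xi_1,\dots,\xi_m)$ be orthogonal to its image, and put
$$\psi(y)=\sum_i\xi_i\cdot\nabla_xG(x_i,y).$$
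Then $\nabla\psi(p_j)=0$ for every $j$. The function $\psi$ is harmonic away from the $x_i$. Its complex derivative is an elliptic function whose poles are double poles at those $x_i$ with $\xi_i\ne0$. If $\xi\ne0$, it has at most $2m<N$ zeros. Hence $\xi=0$, which proves the claim.

By the parametric transversality theorem, for almost every $p$ all the finitely many functions $W$ are Morse functions. By Lemma \ref{euler}, each has finitely many critical points, and at least $\binom{N+m-1}m$ of them. Apply Theorem \ref{B} to a small ball around a critical point $x$. The degree is $\pm1$, so there are solutions for all small $\ep$ whose curvature measures tend to $\nu_x$. By Theorem \ref{A}, there are no other limits with this pattern.

Summing over the patterns and adding the topological solution gives the stated sum. By Stirling's formula, a single term with $l=\frac{2-\sqrt3}4N+O(1)$ and $m=\frac{\sqrt3-1}2N+O(1)$ is already of size $(2\sqrt2)^{N-o(N)}$. \eop

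{\it Proof of Corollary \ref{D}.} Take $S=\emptyset$ and $1\le m<N/2$. Then $b_0=2N/m$, and (\ref{R2}) reads $2N_jm/N\notin\{1,\dots,m-1\}$. If $s=1$, this number is $2m$, so every $m$ is allowed. In general, let $m$ be prime to $N$. If $2N_jm/N$ is an integer, then $N$ divides $2N_j$, so the integer is at least $m$. Thus (\ref{R2}) holds for at least $\varphi(N)/2$ values of $m$, and Theorem \ref{B} applies to each of them. \eop

\begin{center}{\large\bf REFERENCES}\end{center}
\footnotesize
\begin{description}
\item[{[AW]}] Amann, H. and Weiss, S., On the uniqueness of the topological degree, Math. Z. 130 (1973), 39--54.
\item[{[BT]}] Bartolucci, D. and Tarantello, G., Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory, Comm. Math. Phys. 229 (2002), 3--47.
\item[{[BM]}] Brezis, H. and Merle, F., Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Diff. Equat. 16 (1991), 1223--1253.
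\item[{[CY]}] Caffarelli, L. and Yang, Y., Vortex condensation in the Chern-Simons Higgs model: an existence theorem, Comm. Math. Phys. 168 (1995), 321--336.
\item[{[CL]}] Chen, C.-C. and Lin, C.-S., Mean field equation of Liouville type with singular data: topological degree, Comm. Pure Appl. Math. 68 (2015), 887--947.
\item[{[C1]}] Choe, K., Uniqueness of the topological multivortex solution in the self-dual Chern-Simons theory, J. Math. Phys. 46 (2005), 012305.
\item[{[C2]}] Choe, K., Multiple existence results for the self-dual Chern-Simons-Higgs vortex equation, Comm. Partial Diff. Equat. 34 (2009), 1465--1507.
\item[{[CK]}] Choe, K. and Kim, N., Blow-up solutions of the self-dual Chern-Simons-Higgs vortex equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 313--338.
\item[{[CKL]}] Choe, K., Kim, N. and Lin, C.-S., Existence of self-dual non-topological solutions in the Chern-Simons Higgs model, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 837--852.
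\item[{[DE]}] D'Aprile, T. and Esposito, P., Equilibria of point-vortices on closed surfaces, arXiv:1502.05579.
\item[{[DEFM]}] del Pino, M., Esposito, P., Figueroa, P. and Musso, M., Nontopological condensates for the self-dual Chern-Simons-Higgs model, Comm. Pure Appl. Math. 68 (2015), 1191--1283.
\item[{[DJLPW]}] Ding, W., Jost, J., Li, J., Peng, X. and Wang, G., Self duality equations for Ginzburg-Landau and Seiberg-Witten type functionals with 6th order potentials, Comm. Math. Phys. 217 (2001), 383--407.
\item[{[DJLW]}] Ding, W., Jost, J., Li, J. and Wang, G., An analysis of the two-vortex case in the Chern-Simons Higgs model, Calc. Var. 7 (1998), 87--97; dg-ga/9710006.
\item[{[HKP]}] Hong, J., Kim, Y. and Pac, P. Y., Multivortex solutions of the Abelian Chern-Simons-Higgs theory, Phys. Rev. Lett. 64 (1990), 2230--2233.
\item[{[JW]}] Jackiw, R. and Weinberg, E., Self-dual Chern-Simons vortices, Phys. Rev. Lett. 64 (1990), 2234--2237.
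\item[{[LZ]}] Lee, Y. and Zhang, L., Non-simple blow-up for the Chern-Simons-Higgs equation on Riemannian surfaces, arXiv:2609.20042.
\item[{[LL]}] Li, J. and Liu, L., The qualitative behavior at a vortex point for the Chern-Simon-Higgs equation, arXiv:2306.03687.
\item[{[LY1]}] Lin, C.-S. and Yan, S., Bubbling solutions for relativistic abelian Chern-Simons model on a torus, Comm. Math. Phys. 297 (2010), 733--758.
\item[{[LY2]}] Lin, C.-S. and Yan, S., Existence of bubbling solutions for Chern-Simons model on a torus, Arch. Ration. Mech. Anal. 207 (2013), 353--392.
\item[{[LY3]}] Lin, C.-S. and Yan, S., On condensate of solutions for the Chern-Simons-Higgs equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 1329--1354.
\item[{[NT]}] Nolasco, M. and Tarantello, G., Double vortex condensates in the Chern-Simons-Higgs theory, Calc. Var. 9 (1999), 31--94.
\item[{[T1]}] Tarantello, G., Multiple condensate solutions for the Chern-Simons-Higgs theory, J. Math. Phys. 37 (1996), 3769--3796.
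\item[{[T2]}] Tarantello, G., Uniqueness of selfdual periodic Chern-Simons vortices of topological-type, Calc. Var. 29 (2007), 191--217.
\end{description}
\end{document}
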